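\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{On Free Boundary Minimal Disks in a Tetrahedron,\\
and the Existence of Schoen's Complementary Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a tetrahedron with no obtuse dihedral angle. We construct embedded free boundary minimal disks in $T$ whose boundaries visit the faces in prescribed patterns of arbitrary length. When $T$ has a half-turn symmetry, infinitely many of these disks can be made to contain its axis. All the period problems are solved at once, by minimizing the Plateau area over the edge lengths of the conjugate polygon.

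We use this to prove the existence of four infinite families of embedded triply periodic minimal surfaces with exactly the same straight lines as Schwarz's P surface. Their genera are $12n-9$, $12n-3$, $16n-13$ and $16n-7$. These are the genera of the two complementary P families, the Manta family and the Batwing family of Schoen and Brakke, whose first members were known from experiment and computation.
\end{abstract}

\section{Introduction}

Schwarz's P surface, of genus 3, and the Neovius surface, of genus 9, are embedded triply periodic minimal surfaces containing the same straight lines. (The genus is that of the quotient by the translations preserving each side of the surface.) A.~Schoen \cite{Sc1} called two such surfaces \emph{complementary}. He later proposed that P has infinite sequences of complementary surfaces of growing genus (see \cite{Sc2}). Brakke \cite{Br} has computed the first terms of four such sequences, all with the symmetry of P: two complementary P families, with genera $15,27,39$ and $21,33,45$, the Manta family, with genera $19,35,51$, and the Batwing family, with genera $25,41,57$. Our purpose is to prove that four infinite sequences of this kind exist.

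The mirror planes of these surfaces cut $\R^3$ into congruent tetrahedra. So one looks for a minimal disk in a tetrahedron which meets the faces at right angles. The conjugate of such a disk is bounded by a polygon, and two classical results apply. In both, $D$ is the open unit disk and $\mathcal P$ is orthogonal projection along a fixed direction. The first is due to Douglas and Rad\'o \cite{Ra}, and to Nitsche \cite{Ni} in the presence of edges parallel to that direction.

\begin{theorem}\label{plateau}
Let $\Gamma$ be a Jordan polygon whose projection $\mathcal P(\Gamma)$ runs monotonically once around a convex polygon $\Delta$, where edges of $\Gamma$ may project to points. Then $\Gamma$ bounds a disk of least area $Y:\overline D\to\R^3$, which is continuous, is harmonic and conformal in $D$, and maps $\partial D$ homeomorphically onto $\Gamma$. It is unique up to conformal and anticonformal automorphisms of $D$, and $\mathcal P\circ Y$ is a diffeomorphism from $D$ onto $\Int\Delta$.
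\end{theorem}

The first two parts of the next theorem are in \cite{DHKW}, Sections 4.7 and 4.8. The third is Krust's theorem (\cite{Ka2}; \cite{DHKW}, Section 3.3).

\begin{theorem}\label{conj}
With $Y$ as above, let $X:D\to\R^3$ be such that $\Phi=X+iY$ is holomorphic. Then $X$ is a conformal minimal immersion, and
\begin{enumerate}
\item $\Phi$ is continuous on $\overline D$, and $\Phi'$ lies in the Hardy class $H^1$;
\item $\Phi$ extends holomorphically across every open arc of $\partial D$ that $Y$ maps into an edge of $\Gamma$;
\item $\mathcal P\circ X$ is injective on $D$.
\end{enumerate}
\end{theorem}

Smyth \cite{Sm} observed that the face normals of a tetrahedron, weighted by the face areas, close up to a quadrilateral. By conjugation he found three free boundary disks, each meeting every face in one arc. (See \cite{Ch} for a further use of this idea.) If a face is visited more than once, however, the arcs that ought to lie in it will in general lie in different parallel planes. This is the period problem, and a disk with $m$ arcs has $m-4$ periods.

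Karcher \cite{Ka1} proved the existence of many surfaces from \cite{Sc1} by the conjugate construction, closing a single period with the intermediate value theorem. Karcher and Polthier \cite{KaPo} explored more complicated cases numerically. Fujimori and Weber \cite{FuWe} treat surfaces whose mirrors bound a vertical prism, and Traizet \cite{Tr} obtains triply periodic surfaces of arbitrarily large genus by opening small necks between parallel planes. In the four sequences above the number of periods grows without bound, even after all symmetry is used, and we know of no earlier proof that any of them is infinite.

We shall solve the period problem (Theorem \ref{main}) for a class of boundary patterns of arbitrary length, in every tetrahedron without obtuse dihedral angles. The solution is compatible with a half-turn of the tetrahedron, which is what produces the straight lines. In Theorem \ref{schoen} we deduce that P has complementary surfaces of genus $12n-9$, $12n-3$, $16n-13$ and $16n-7$ for every $n\geq2$.

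The method is as follows. We fix the directions of the edges of the conjugate polygon and the total length in each direction. The least area spanned by the polygon is then a function on a compact convex set of edge lengths, and its derivatives are the periods. So it suffices to find a minimum at which no edge has length zero. A maximum principle shows that edges can vanish only in pairs, at a corner of the polygon. Folding the tip of that corner across a plane restores two edges without changing the area.

The general scheme of optimizing over a space of configurations, and showing that an additional handle is an improvement, has precedents. Weber and Wolf \cite{WeWo} use it with extremal lengths of zigzag polygons. Fraser and R.~Schoen \cite{FrSc} and Karpukhin, Kusner, McGrath and Stern \cite{KKMS} use it with eigenvalues, the latter in the presence of reflection groups.

\section{The Main Result}

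Let $T$ be a tetrahedron with faces $F_a,F_b,F_c,F_d$, outward unit normals $n_a,n_b,n_c,n_d$ and face areas $s_a,s_b,s_c,s_d$. Any three of the normals are independent, and
\begin{equation}\label{mink}
s_an_a+s_bn_b+s_cn_c+s_dn_d=0 .
\end{equation}

By a \emph{word} we mean a cyclic sequence $w=w_1\cdots w_m$ of the letters $a,b,c,d$ in which neighboring letters differ. Indices are taken modulo $m$. A \emph{free boundary disk of type $w$} is a continuous injective map $X:\overline D\to T$, together with a division of $\partial D$ into consecutive closed arcs $I_1,\dots,I_m$ of positive length, such that
\begin{itemize}
\item $X^{-1}(F_i)$ is the union of the $I_k$ with $w_k=i$, for each letter $i$;
\item away from the endpoints of the arcs, $X$ is a conformal minimal immersion, smooth up to the boundary, and meets $F_{w_k}$ orthogonally along $I_k$.
\end{itemize}
We call the images of the endpoints the \emph{corners} of the disk.

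\begin{theorem}\label{main}
Suppose that
\begin{enumerate}
\item no dihedral angle of $T$ exceeds $\pi/2$, that is, $\ip{n_i}{n_j}\leq0$ for $i\neq j$;
\item the word $w$ contains the letter $b$, and erasing every $b$ leaves the cyclic sequence $a^pc^qd^r$ for some $p,q,r\geq1$.
\end{enumerate}
Then $T$ contains a free boundary disk of type $w$ whose interior is a graph over a domain in the plane of $F_b$.

Suppose in addition that $w=(ab)^ncd$, and that a half-turn $\rho$ of $T$ exchanges $F_a$ with $F_b$ and $F_c$ with $F_d$. Then the disk can be chosen to be invariant under $\rho$ and to contain the segment in which the axis of $\rho$ meets $T$.
\end{theorem}

\begin{example}
The word $abcd$, with the various labelings of the faces, gives Smyth's disks. The boundary of a disk of type $(ab)^ncd$ crosses the edge $F_a\cap F_b$ exactly $2n-1$ times, and crosses three other edges once each. With the half-turn symmetry imposed, $n-1$ periods remain to be closed.
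\end{example}

We now describe the conjugate polygons. Let
\[
L=\Big\{\ell\in[0,\infty)^m \;:\; \sum_{w_k=i}\ell_k=s_i\ \text{ for } i=a,b,c,d\Big\}.
\]
For $\ell\in\R^m$ define $\gamma_\ell:[0,m]\to\R^3$ by $\gamma_\ell(0)=0$ and $\gamma_\ell'=\ell_kn_{w_k}$ on $(k-1,k)$. If $\ell\in L$, then $\gamma_\ell$ is closed, by (\ref{mink}).

Let $\mathcal P$ be the projection along $n_b$. By the second hypothesis, $\mathcal P\circ\gamma_\ell$ runs monotonically once around a triangle $\Delta$ with side vectors $s_a\mathcal Pn_a$, $s_c\mathcal Pn_c$, $s_d\mathcal Pn_d$. While it pauses, $\gamma_\ell$ can move only in the direction $+n_b$. Hence the image $\Gamma_\ell$ is a Jordan polygon to which Theorems \ref{plateau} and \ref{conj} apply, even when some $\ell_k$ vanish.

Write $A(\gamma)$ for the least area of a disk spanning a curve $\gamma$, and $A(\ell)=A(\gamma_\ell)$. Attaching the ruled strip between two curves with a common parameter gives
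\begin{equation}\label{strip}
|A(\gamma)-A(\tilde\gamma)|\leq\int|\gamma-\tilde\gamma|\,(|\gamma'|+|\tilde\gamma'|).
\end{equation}
In particular $A$ is continuous on the compact set $L$.

Given $\ell\in L$, let $Y$ be the least-area disk, parametrized so that the counterclockwise direction on $\partial D$ agrees with that of $\gamma_\ell$. Let $X$ be as in Theorem \ref{conj}. Put
\[
\sigma=(Y|_{\partial D})^{-1}\circ\gamma_\ell,\qquad I_k=\sigma([k-1,k]).
\]
Thus $I_k$ is an arc if $\ell_k>0$ and a point if $\ell_k=0$. Inside an arc $I_k$, the Cauchy--Riemann equations in polar coordinates read
\begin{equation}\label{cr}
X_r=Y_\theta=|Y_\theta|\,n_{w_k},\qquad X_\theta=-Y_r .
\end{equation}
By conformality, $X_\theta$ is perpendicular to $n_{w_k}$ there. So for every $k$ the function $\ip{X}{n_{w_k}}$ has a constant value $h_k$ on $I_k$. The periods are the differences $h_k-h_l$ with $w_k=w_l$.

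The following lemma is the usual first variation formula, extended to variations that create new edges. We prove it in the Appendix.

\begin{lemma}\label{variation}
If $\ell+t\delta\in L$ for all small $t\geq0$, then
\[
\limsup_{t\downarrow0}\frac{A(\ell+t\delta)-A(\ell)}{t}\leq\sum_{k=1}^m h_k\delta_k .
\]
\end{lemma}

We refer to the situation of the last paragraph of Theorem \ref{main} as the \emph{symmetric case}. There we put the origin on the axis, so that $\rho$ is linear. We set $k^*=2n+1-k$ modulo $m=2n+2$, so that $\rho n_{w_k}=n_{w_{k^*}}$. Let $L^\rho$ be the set of $\ell\in L$ with $\ell_{k^*}=\ell_k$ for all $k$. It is nonempty, since $s_a=s_b$ and $s_c=s_d$.

\begin{lemma}\label{symm}
If $\ell\in L^\rho$, there is an anticonformal involution $\kappa$ of $\overline D$ with $\kappa(I_k)=I_{k^*}$ such that, after a translation of $X$, we have $X\circ\kappa=\rho X$. In particular $h_{k^*}=h_k$.
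\end{lemma}

\begin{proof}
Differentiation shows that $\gamma_\ell(2n-\tau)=-\rho\gamma_\ell(\tau)+\mathrm{const}$. So an isometric involution with linear part $-\rho$ carries $\Gamma_\ell$ to itself, reverses its direction, and sends the $k$th edge to the $k^*$th. By the uniqueness in Theorem \ref{plateau}, $Y\circ\kappa=-\rho Y+\mathrm{const}$ for an anticonformal involution $\kappa$.

The map $X\circ\kappa-iY\circ\kappa$ is holomorphic, and its imaginary part is $\rho Y+\mathrm{const}$. Hence $X\circ\kappa=\rho X+\mathrm{const}$. The constant disappears if we translate $X$ so that it vanishes at a fixed point of $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Among the minimum points of $A$ on $L$, choose one, $\ell$, with the largest number of nonzero entries. In the symmetric case do the same on $L^\rho$, and normalize $X$ as in Lemma \ref{symm}. We show in five steps that a homothetic copy of $X$ is the required disk.

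\medskip\noindent
{\bf Step 1:} \emph{There are numbers $H_a,H_b,H_c,H_d$ such that $h_k\geq H_{w_k}$ for every $k$, with equality whenever $\ell_k>0$.}

Suppose $w_k=w_l$ and $\ell_l>0$. Let $e_1,\dots,e_m$ be the standard basis of $\R^m$. Lemma \ref{variation} with $\delta=e_k-e_l$ gives $h_k\geq h_l$. In the symmetric case we take $\delta=e_k-e_l+e_{k^*}-e_{l^*}$, and Lemma \ref{symm} leads to the same inequality. If also $\ell_k>0$, we may exchange $k$ and $l$. Since every letter occurs on some edge of positive length, Step 1 follows.

\medskip
For each letter $i$, let $J_i$ be the union of the arcs $I_k$ with $w_k=i$ and $\ell_k>0$. Put $u_i=H_i-\ip{X}{n_i}$.

\medskip\noindent
{\bf Step 2:} \emph{$u_i=0$ on $J_i$, and $u_i>0$ on $\overline D\setminus J_i$. Moreover $X$ is an immersion at the interior points of the arcs.}

The function $u_i$ is harmonic in $D$ and continuous on $\overline D$, and it vanishes on $J_i$ by Step 1. It is not constant, because its conjugate $-\ip{Y}{n_i}$ is not constant on $J_i$. Inside an arc with letter $j\neq i$, equation (\ref{cr}) and the first hypothesis give
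\[
\partial_ru_i=-|Y_\theta|\,\ip{n_i}{n_j}\geq0 .
\]
Therefore the even reflection of $u_i$ across $\partial D\setminus J_i$ is superharmonic away from the finitely many endpoints of arcs. It is continuous at those points, so they are removable. By the strong minimum principle, $u_i$ attains its minimum over $\overline D$ only on $J_i$.

Hopf's boundary point lemma now gives $-|Y_\theta|=\partial_ru_i<0$ inside each arc of $J_i$. This completes Step 2.

\medskip
It follows that $T'=\{x:\ip{x}{n_i}\leq H_i\text{ for all }i\}$ has interior points. Hence it is a tetrahedron which differs from $T$ by a dilation and a translation. Also $X(D)\subset\Int T'$ and $X(\partial D)\subset\partial T'$.

\medskip\noindent
{\bf Step 3:} \emph{Let $z\in\partial D$ be the end of an arc with letter $i$ and the beginning of an arc with letter $j\neq i$. Then $\ip{Y}{n_j-n_i}$ has a strict local minimum on $\overline D$ at $z$.}

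Take a conformal coordinate $\zeta$ centered at $z$ in which $D$ is the upper half-plane. The first arc then lies on the negative real axis and the second on the positive real axis. In this step we subtract a constant from $\Phi$ so that $\Phi=0$ at $z$.

Let $R_i$ and $R_j$ be the reflections in $n_i^\perp$ and $n_j^\perp$. For small $\zeta>0$, $X$ is perpendicular to $n_j$ and $Y$ is parallel to it, so $\overline\Phi=R_j\Phi$. Similarly $\overline\Phi=R_i\Phi$ for small $\zeta<0$. By repeated Schwarz reflection, $\Phi$ continues to a bounded multivalued holomorphic map on a punctured disk, with the rotation $R_iR_j$ as its monodromy. In a basis of complex eigenvectors of this rotation, each component of $\Phi$ is a real power of $\zeta$ times a function holomorphic at $0$. Thus
\begin{equation}\label{corner}
\Phi(\zeta)=C\zeta^\mu+O(|\zeta|^{\mu'}),\qquad C\neq0,\quad 0<\mu<\mu',
\end{equation}
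and the expansion may be differentiated.

Conformality gives $C\cdot C=0$, so $\re C$ and $\im C$ are orthogonal and of equal length. Hence $\re(C\zeta^\mu)$ and $\im(C\zeta^\mu)$ sweep out two sectors of angle $\mu\pi$ in one plane. The second sector begins on the ray through $n_j$ and ends on the ray through $-n_i$, so this plane is spanned by $n_i$ and $n_j$. The first sector begins in $n_j^\perp$ and ends in $n_i^\perp$. By Step 2 it lies in the wedge $\{\ip{x}{n_i}\leq0,\ \ip{x}{n_j}\leq0\}$. Therefore
\begin{equation}\label{angle}
\mu\pi=\text{the dihedral angle between }F_i\text{ and }F_j .
\end{equation}
In particular $\mu<1$, and the second sector is the convex one between $n_j$ and $-n_i$. Its bisector is $n_j-n_i$. So $\ip{Y}{n_j-n_i}$ is at least a positive multiple of $|\zeta|^\mu$ near $z$, which completes Step 3.

\medskip\noindent
{\bf Step 4:} \emph{Every $\ell_k$ is positive.}

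Suppose instead that $\ell_k=\dots=\ell_l=0$, while $\ell_{k-1}>0$ and $\ell_{l+1}>0$. Then $I_k,\dots,I_l$ are all the same point $z$. Put $i=w_{k-1}$ and $j=w_{l+1}$.

If $f$ is any of the letters $w_k,\dots,w_l$, then $u_f(z)\leq0$ by Step 1, and so $z\in J_f$ by Step 2. The only arcs of positive length containing $z$ are $I_{k-1}$ and $I_{l+1}$. Hence $f$ is $i$ or $j$. Since neighboring letters differ, we conclude that $i\neq j$, $w_k=j$ and $w_l=i$.

For small $\epsilon>0$, let
\[
\tilde\ell=\ell+\epsilon\,(-e_{k-1}+e_k+e_l-e_{l+1})\in L .
\]
Up to a translation, $\Gamma_{\tilde\ell}$ agrees with $\Gamma_\ell$ except between the points $Y(z)-\epsilon n_i$ and $Y(z)+\epsilon n_j$. There it passes through the vertex $Y(z)+\epsilon(n_j-n_i)$ instead of $Y(z)$. These four points form a rhombus. Write $n_j-n_i=2\lambda v$ with $|v|=1$ and $\lambda>0$. The two new segments are the mirror images of the two old ones in the plane
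\[
\Pi=\{x:\ip{x-Y(z)}{v}=\epsilon\lambda\}.
\]

By Step 3 there is a half-disk $U$ about $z$ such that $\ip{Y-Y(z)}{v}>0$ on $\overline U\setminus\{z\}$. For small $\epsilon$, the set
\[
E=\{\zeta\in U:\ip{Y(\zeta)-Y(z)}{v}<\epsilon\lambda\}
\]
stays away from the semicircle bounding $U$. On $\partial D$ it consists of the two old segments, without their outer endpoints. Replace $Y$ on $E$ by its mirror image in $\Pi$, and leave $Y$ unchanged elsewhere. The new map is continuous, has the same area and Dirichlet integral as $Y$, and spans the new polygon. Hence $A(\tilde\ell)\leq A(\ell)$. So $\tilde\ell$ is a minimum point with more nonzero entries than $\ell$, a contradiction.

In the symmetric case there are two possibilities. If $\kappa(z)=z$, then $k^*=l$, and $\tilde\ell$ already lies in $L^\rho$. Otherwise we make the same change at $z$ and at $\kappa(z)$, with the same $\epsilon$ and in disjoint neighborhoods. The result again lies in $L^\rho$, and we reach the same contradiction. This completes Step 4.

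\medskip\noindent
{\bf Step 5:} \emph{$X$ is injective on $\overline D$.}

By Theorem \ref{conj}, $X$ is injective on $D$ and $X(D)$ is a graph in the direction $n_b$. By Step 2, $X(D)$ is disjoint from $X(\partial D)$. Suppose that $X(z)=X(z')$ for distinct $z,z'\in\partial D$. By Step 2 again, $z$ and $z'$ belong to the same sets $J_i$.

Assume first that they belong to $J_i$ for some $i\neq b$. Let $S\supset J_i$ be the closed arc of $\partial D$ that $\mathcal P\circ Y$ maps onto the corresponding side of $\Delta$. Let $\nu$ be the outward normal of that side, so that $\nu$ is perpendicular to $n_i$ and $n_b$. The nonconstant harmonic function $\ip{Y}{\nu}$ takes its maximum at every point of $S$. By Hopf's lemma and (\ref{cr}),
\[
\ip{X_\theta}{\nu}=-\ip{Y_r}{\nu}<0
\]
at all but finitely many points of $S$. So $X$ is injective on $S$, a contradiction.

In the remaining case, $z$ and $z'$ are interior points of arcs with letter $b$. Extend small disjoint neighborhoods of $z$ and $z'$ by reflection in the plane $\Pi_b=\{\ip{x}{n_b}=H_b\}$. We obtain two embedded minimal surfaces through $X(z)$, both perpendicular to $\Pi_b$. Since $X$ is injective on $D$, their intersection lies in $\Pi_b$.

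If these surfaces are transverse at $X(z)$, they intersect in a curve tangent to $n_b$, which leaves $\Pi_b$. If they are tangent, then either they coincide near $X(z)$, or their intersection contains two curves through $X(z)$ with different tangent lines. This is also impossible, because their common tangent plane meets $\Pi_b$ in a single line. This completes Step 5.

\medskip
By (\ref{cr}) and Steps 2, 4 and 5, $X$ is a free boundary disk of type $w$ in $T'$. We carry it into $T$ by a dilation and a translation.

In the symmetric case $T$ and $T'$ are both invariant under $\rho$, so this map commutes with $\rho$. The fixed set of $\kappa$ is an arc joining two points of $\partial D$. Its image is a segment of the axis which passes through $\Int T$ and has both ends on $\partial T$. Hence it is the whole intersection of the axis with $T$.
\end{proof}

\section{The Reflection Construction}

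Suppose now that every dihedral angle of $T$ has the form $\pi/p$ for an integer $p\geq2$. The reflections in the faces generate a crystallographic group $W$, and every orbit of $W$ meets $T$ exactly once. Let $\Lambda$ be the lattice of translations in $W$, and let $N$ be the order of $W/\Lambda$.

\begin{lemma}\label{reflect}
Let $X$ be a disk given by Theorem \ref{main}, and let $\pi/p_1,\dots,\pi/p_m$ be the dihedral angles of $T$ at its corners. Then $M=\bigcup_{g\in W}g(X(\overline D))$ is a smooth, connected, properly embedded minimal surface. It is perpendicular to the edges of $T$ wherever it meets them, and $W$ preserves each of its two sides. The quotient $M/\Lambda$ is orientable and has genus
\begin{equation}\label{genus}
1+\frac N4\Big(\sum_{k=1}^m\Big(1-\frac1{p_k}\Big)-2\Big).
\end{equation}
\end{lemma}

\begin{proof}
The disk avoids the vertices of $T$, and it meets the edges only at its corners. Along an open boundary arc, two copies of the disk join analytically by Schwarz reflection.

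At a corner with angle $\pi/p$, exactly $2p$ copies fit together. They are parametrized by the real part of the continuation of $\Phi$ in Step 3, which is single-valued in the coordinate $\eta=\zeta^{1/p}$. By (\ref{corner}) and (\ref{angle}), $\Phi=C\eta+O(|\eta|^2)$. So the surface is regular there, with tangent plane perpendicular to the edge.

As $X$ is injective, $M$ is embedded. It is connected because the disk meets all four faces. Each generating reflection fixes points outside $M$, so it preserves the two components of $\R^3\setminus M$.

Finally, the copies of the disk divide $M/\Lambda$ into $N$ faces, $Nm/2$ edges and $\sum_kN/(2p_k)$ vertices. This gives (\ref{genus}).
\end{proof}

\section{The Straight Line Lemma}

The tetrahedron cut out by the mirrors of the P surface is
\[
T_0=\{0\leq x_3\leq x_2\leq x_1\leq1\}.
\]
Its reflection group is $W_0=(2\Z)^3\rtimes O_h$, where $O_h$ is the group of the 48 signed permutations of the coordinates. The half-turn
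\[
\rho(x_1,x_2,x_3)=(1-x_3,\,1-x_2,\,1-x_1)
\]
preserves $T_0$. It exchanges the faces $x_1=1$ and $x_3=0$, and also the faces $x_1=x_2$ and $x_2=x_3$. Its axis passes through the midpoints of the edges
\[
E_2=\{(1,t,0):0\leq t\leq1\},\qquad E_3=\{(t,t,t):0\leq t\leq1\},
\]
whose dihedral angles are $\pi/2$ and $\pi/3$.

The symmetries of P that preserve its sides form the group $W_0$ (the space group $Pm\bar3m$). Those that exchange the sides form the coset $\rho W_0$. The next lemma shows that our surfaces have no further symmetries, and hence no further lines.

\begin{lemma}\label{lines}
Let $M$ be obtained from a disk in $T_0$ as in Lemma \ref{reflect}. Suppose that the disk is invariant under $\rho$, contains a segment of its axis, and meets one of $E_2$, $E_3$ exactly once. Then $M$ has the same symmetry group as P, and contains exactly the same straight lines.
\end{lemma}

\begin{proof}
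Since $\rho$ normalizes $W_0$, it preserves $M$. It exchanges the two sides, because a segment of its axis lies in $M$. The linear part of $\rho$ is in $O_h$, so the translation by $(1,1,1)$ also preserves $M$ and exchanges the sides.

The surface $M$ is not flat, so its symmetry group is crystallographic. Its point group contains $O_h$, and hence equals $O_h$. Therefore the side-preserving symmetries form a group $\Lambda^+\rtimes O_h$. Here $\Lambda^+$ is an $O_h$-invariant lattice containing $(2\Z)^3$ but not $(1,1,1)$. Such a lattice is simple cubic, body-centered cubic or face-centered cubic, with cube edge $2/q$ for an integer $q\geq1$. In each case it contains $(0,2,0)/q$ and $(2,2,2)/q$.

The line through $E_2$ is tiled by images of $E_2$ under $W_0$, two for each period $(0,2,0)$. The same holds for $E_3$, with period $(2,2,2)$. So one of these lines crosses $M$ exactly twice per period, and does so transversally. Any side-preserving period of that line must contain a positive even number of crossings. Hence $q=1$.

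The body-centered lattice is now excluded, since it contains $(1,1,1)$. If $\Lambda^+$ were face-centered, the translation by $(1,0,0)=(1,1,1)-(0,1,1)$ would exchange the sides, and so would the reflection $x_1\mapsto1-x_1$. But every fixed point of a side-exchanging symmetry lies on $M$, and $M$ contains no plane. Thus $\Lambda^+=(2\Z)^3$, and the side-exchanging symmetries of $M$ form the coset $\rho W_0$.

By Schwarz reflection, every line in $M$ is the axis of a side-exchanging half-turn. Conversely, every such axis consists of fixed points, and so lies in $M$. The lines of $M$ are therefore the axes of the half-turns in $\rho W_0$, and the same is true of P.
\end{proof}

\section{Triply Periodic Minimal Surfaces}

\begin{theorem}\label{schoen}
For every $n\geq1$ there are connected, properly embedded, triply periodic minimal surfaces of genus
\[
12n-9,\qquad 12n-3,\qquad 16n-13,\qquad 16n-7
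\]
which have the same symmetry group and the same straight lines as Schwarz's P surface, and which are cut into disks by their mirror planes. In particular, P has a complementary surface of every genus $9+6k$, $k\geq0$.
\end{theorem}

\begin{proof}
Label the faces of $T_0$ as in one of the four rows below, where $\pi/p_{ij}$ is the dihedral angle between $F_i$ and $F_j$.
\[
\begin{array}{cccc|c|c}
F_a&F_b&F_c&F_d&(p_{ab},p_{bc},p_{cd},p_{da})&\text{genus}\\ \hline
x_1=1&x_3=0&x_1=x_2&x_2=x_3&(2,2,3,2)&12n-9\\
x_1=1&x_3=0&x_2=x_3&x_1=x_2&(2,4,3,4)&12n-3\\
x_2=x_3&x_1=x_2&x_3=0&x_1=1&(3,2,2,2)&16n-13\\
x_2=x_3&x_1=x_2&x_1=1&x_3=0&(3,4,2,4)&16n-7
\end{array}
\]
In every row $\rho$ exchanges $F_a$ with $F_b$ and $F_c$ with $F_d$. Theorem \ref{main} gives a $\rho$-invariant disk of type $(ab)^ncd$ containing a segment of the axis. Lemma \ref{reflect} extends it to an embedded surface $M$.

The disk has $2n-1$ corners on $F_a\cap F_b$, and one on each of $F_b\cap F_c$, $F_c\cap F_d$ and $F_d\cap F_a$. The edge $F_c\cap F_d$ is $E_2$ or $E_3$, so Lemma \ref{lines} applies. Its proof shows that $(2\Z)^3$ is the full lattice of side-preserving translations. Formula (\ref{genus}) with $N=48$ gives the last column.
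\end{proof}

\begin{example}
In the first two rows the handles are stacked along the two-fold axis $E_2$. For $n=1$ we recover P and the Neovius surface. For $n=2,3,4$ the genera are $15,27,39$ and $21,33,45$, those of the complementary P surfaces in \cite{Br}.
\end{example}

\begin{example}
In the last two rows the handles are stacked along the three-fold axis $E_3$, and $n=1$ gives the same two classical surfaces. For $n=2,3,4$ the third row has the genera $19,35,51$ of the Manta surfaces. The fourth row has the genera $25,41,57$ of the Batwing surfaces.
\end{example}

\begin{example}
Let $T$ have vertices $(0,0,0)$, $(2,0,0)$, $(1,1,1)$, $(1,1,-1)$. Two opposite edges have dihedral angle $\pi/2$, the other four have angle $\pi/3$, and $N=24$. Smyth's disks in this tetrahedron are pieces of Schwarz's P and D surfaces (see \cite{Fi}).

Each of the three lines joining midpoints of opposite edges is the axis of a half-turn of $T$. So the symmetric case of Theorem \ref{main} applies to every labeling of the faces. According as $(p_{ab},p_{bc},p_{cd},p_{da})$ is $(2,3,2,3)$, $(3,2,3,2)$ or $(3,3,3,3)$, the quotient $M/\Lambda$ has genus $6n-3$, $8n-5$ or $8n-3$. Each of these surfaces contains straight lines, and so divides $\R^3$ into two congruent regions.
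\end{example}

\begin{remark}
We have not shown that a free boundary disk is determined by its type. Our surfaces are therefore matched with those of \cite{Br} only through their symmetries, lines and genera. The analogous sequences complementary to the D surface are not covered, since they require invariance under two half-turns at once, which the words $(ab)^ncd$ do not have when $n\geq2$.
\end{remark}

\section{Appendix}

Here we prove Lemma \ref{variation}. Write $\gamma=\gamma_\ell$ and $\xi=X\circ\sigma$. By Theorem \ref{conj}, $X$ and $Y$ are absolutely continuous on $\partial D$, with $|X_\theta|=|Y_\theta|$. So $\xi$ is a closed Lipschitz curve with $|\xi'|=|\gamma'|$ almost everywhere. Also $\gamma_{\ell+t\delta}=\gamma+t\gamma_\delta$, and $\gamma_\delta$ is closed.

Let $V$ be a smooth vector field on $\R^3$ with compact support. Apply Green's formula on smaller disks, and pass to the limit using $\Phi'\in H^1$. This gives
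\[
\int_D\ip{\nabla Y}{\nabla(V\circ Y)}
=-\int_{\partial D}\ip{V\circ Y}{X_\theta}\,d\theta
=-\int_0^m\ip{V\circ\gamma}{\xi'} .
\]
The area of a map is at most its Dirichlet integral $\frac12\int|\nabla\cdot|^2$, and the two are equal for the conformal map $Y$. Using $Y+tV\circ Y$ as a competitor, we obtain
\[
A(\gamma+tV\circ\gamma)\leq A(\ell)-t\int_0^m\ip{V\circ\gamma}{\xi'}+O(t^2).
\]

Put $\varepsilon(V)=\int_0^m|V\circ\gamma-\gamma_\delta|\,|\gamma'|$. By (\ref{strip}),
\[
A(\ell+t\delta)\leq A(\gamma+tV\circ\gamma)+2t\,\varepsilon(V)+O(t^2).
\]
Since $|\xi'|=|\gamma'|$, the last two inequalities give
\[
\limsup_{t\downarrow0}\frac{A(\ell+t\delta)-A(\ell)}{t}
\leq-\int_0^m\ip{\gamma_\delta}{\xi'}+3\,\varepsilon(V).
\]

The intervals with $\ell_k=0$ contribute nothing to $\varepsilon(V)$. On the others, $\gamma_\delta\circ\gamma^{-1}$ defines a bounded, piecewise continuous vector field along the Jordan polygon $\Gamma_\ell$. The number $\varepsilon(V)$ is its distance from $V$ in $L^1(\Gamma_\ell)$, and so can be made arbitrarily small. Finally, integration by parts gives
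\[
-\int_0^m\ip{\gamma_\delta}{\xi'}=\int_0^m\ip{\gamma_\delta'}{\xi}=\sum_{k=1}^m\delta_kh_k ,
\]
because $\ip{\xi}{n_{w_k}}=h_k$ on $[k-1,k]$, whether or not $\ell_k$ vanishes. \qed

\end{document}
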